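# A short proof that Bellman–Ford can be beaten for real edge lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Jin and Quanrud proved that single-source shortest paths with real, possibly negative, edge lengths can be computed in $O(mn^{4/5}\log^{2/5}n+n^{9/5}\log^{7/5}n)$ randomized time. We give a short, self-contained proof of the stronger bound $O((m+n)\sqrt n\log^4 n)$. The algorithm is one recursive procedure on induced subgraphs. It uses only Dijkstra's algorithm, Bellman–Ford, and one random vertex per call.

## 1. Introduction

We are given a directed graph $G$ with $n$ vertices, $m$ edges, lengths $\ell:E\to\mathbb R$, and a source $s$. The single-source shortest paths problem (SSSP) asks for either a negative cycle in $G$ or the distances from $s$ to all vertices. We work in the real RAM.

**Theorem.** *There is a Las Vegas algorithm that solves SSSP with real edge lengths in $O((m+n)\sqrt n\log^4 n)$ time with high probability.*

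Since $\sqrt n\log^4n=O(n^{4/5})$, this implies the main theorem of Huang, Jin and Quanrud [HJQ25] for all $m$ and $n$, including its logarithmic factors.

### Previous results

The $O(mn)$ bound of Shimbel, Ford, Bellman and Moore stood until Fineman [Fin24] obtained $\tilde O(mn^{8/9})$. Two lines of work followed.

The first refines Fineman's framework. The $\tilde O(mn^{4/5})$ proof of [HJQ25] imports two of his constructions: betweenness reduction, and a layered hop-reducing graph for "remote" sets. It adds three lemmas, on proper hop distances, on sampling negative sandwiches, and on making sandwiches remote. Further additions to this framework give $\tilde O(mn^{3/4}+m^{4/5}n)$ [HJQ26], $\tilde O(mn^{7/9})$ [LLRZ25], and $\tilde O(mn^{0.696}+(mn)^{0.850})$ [QT25].

The second combines recursive betweenness reduction with repeated shortcutting through new vertices. It gives $\tilde O(n^{2.5})$ [LLRZ25] and $n^{2+o(1)}$ [LLZ26, KS26], neither of which implies the bound of [HJQ25] on sparse graphs. It also gives the fastest known bound, $m^{1+o(1)}$, due to Hair, Li, Li and Zhang [HLLZ26]. Their proof additionally needs a much finer analysis of betweenness and an unfolding lemma for shortcut edges.

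### What is new

The contribution is a simpler proof; the running time does not improve on [HLLZ26]. All the improvements above rely on betweenness reduction. We do not use it, nor do we use sandwiches, remote sets, layered graphs or shortcuts. The only tail bound we need is Markov's inequality.

We start from an idea of Bernstein, Nanongkai and Wulff-Nilsen [BNW22] for integer lengths: add $\varepsilon$ to every edge, and decompose the graph into pieces of low diameter. Their algorithm runs through all scales $\varepsilon$, so its time depends on the size of the numbers.

Our new observation is that **one value of $\varepsilon$ per recursive call suffices, and about $\sqrt n$ rounds of Bellman–Ford to and from a random vertex find it.** This value is large enough that the problem for $\ell+\varepsilon$ is easy (Lemma 3). It is also small enough that the decomposition usually produces substantially smaller pieces (Lemma 5). Exact solutions on the pieces then combine into an exact solution for $\ell$ (Lemma 4).

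The other ingredients are known ideas, and we prove the versions we need. Potentials are used as in Johnson [Joh77]. Lemma 1 is a variant of the Bellman–Ford–Dijkstra hybrid [DI17]. Lemma 2 is classical ball growing [Awe85] with overlapping directed balls, close to the constructions in [Fin18, Li25, HJS25]. Lemma 3 adapts the argument of [BNW22] that low diameter limits the number of hops on a shortest path. Using a random vertex as a center recalls [RZ08].

## 2. Two elementary lemmas

Until Section 5, we assume that **$G=(V,E)$ has no negative cycle and every vertex has at most $D$ incident edges.** We write $|P|$ for the number of edges of a walk $P$, and $\ell+\varepsilon$ for the lengths obtained by adding $\varepsilon$ to every edge.

A *potential* for $\ell$ is a function $p:V\to\mathbb R$ such that
$$\ell_p(u,v):=\ell(u,v)+p(u)-p(v)\ge 0\qquad\text{for every edge }(u,v).$$
Every walk $P$ from $u$ to $v$ satisfies $\ell_p(P)=\ell(P)+p(u)-p(v)$. So once we have a potential, one run of Dijkstra's algorithm solves SSSP.

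For any $y:V\to\mathbb R$, let
$$y^*(v)=\min\{\,y(u)+\ell(P)\;:\;u\in V,\ P\text{ a walk from }u\text{ to }v\,\}.$$
A walk attaining this minimum is *$y$-optimal*. As there is no negative cycle, some simple path attains it. The one-vertex walk shows that $y^*\le y$, and appending an edge to an optimal walk shows that $y^*$ is a potential.

A list of vertex sets $X_1,\dots,X_t$ *covers* a walk if the walk's vertex sequence can be cut into $t$ consecutive, possibly empty, blocks with the $i$-th block contained in $X_i$.

**Lemma 1 (scanning).** *Suppose we are given $y$, a list $X_1,\dots,X_t$, and a potential $p_i$ for each induced subgraph $G[X_i]$. If for every vertex $v$ the list covers some $y$-optimal walk to $v$, then $y^*$ can be computed in $O(D\log n\sum_i|X_i|)$ time.*

*Proof.* Start with labels $z=y$, and do the following for $i=1,\dots,t$.

- For each $v\in X_i$, lower $z(v)$ to the minimum of $z(u)+\ell(P)$ over all $u\in X_i$ and all walks $P$ from $u$ to $v$ in $G[X_i]$. This is one run of Dijkstra's algorithm with lengths $\ell_{p_i}$ and initial keys $z-p_i$.
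- For each edge $(u,v)$ with $u\in X_i$, set $z(v)\leftarrow\min\{z(v),z(u)+\ell(u,v)\}$.

Labels never increase and never fall below $y^*$. Let $P$ be a covered walk starting at $u$. By induction on $i$, after step $i$ each vertex in the first $i$ blocks of $P$, and the next vertex of $P$, has label at most $y(u)$ plus the length of $P$ up to that vertex. Hence $z=y^*$ at the end. ∎

Put $K=1+\lfloor\log_{1.001}n\rfloor=O(\log n)$.

**Lemma 2 (ball growing).** *Given nonnegative lengths $w$ on $G$ and $\delta>0$, one can find in $O(Dn\log n)$ time vertex sets $X_1,\dots,X_t$ such that:*

- *(a) $\sum_i|X_i|\le1.001\,n$;*
- *(b) the list $X_1,\dots,X_t,X_t,\dots,X_1$ covers every walk of $w$-length at most $\delta$;*
- *(c) for each $i$ there is a set of at least $2|X_i|-n$ vertices whose pairwise $w$-distances in $G$, in both directions, are at most $2K\delta$.*

*Proof.* Let $R_1=V$. While $R_i$ is nonempty, pick any $c\in R_i$. Let $B_j$ be the set of vertices at $w$-distance at most $j\delta$ from $c$ in $G[R_i]$. Take the least $j\ge0$ with $|B_{j+1}|\le1.001|B_j|$, and call $B_j$ the *inner ball* and $B_{j+1}$ the *outer ball*. Since $n\ge|B_j|\ge1.001^j$, the outer ball has radius at most $K\delta$.

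Define a second pair of balls in the same way, using distances *to* $c$. Let $X_i$ be the smaller of the two outer balls, let $A_i$ be its inner ball, and put $R_{i+1}=R_i\setminus A_i$.

(a) The sets $A_i$ partition $V$, and $|X_i|\le1.001|A_i|$.

(b) We show by downward induction on $i$ that $X_i,\dots,X_t,X_t,\dots,X_i$ covers every walk $P$ in $G[R_i]$ with $w(P)\le\delta$. If $P$ avoids $A_i$, then it lies in $R_{i+1}$ and induction applies. So suppose $P$ meets $A_i$.

If $X_i$ was defined by distances from $c$, then the part of $P$ from its first vertex in $A_i$ onward lies in $X_i$. If $X_i$ was defined by distances to $c$, then the part of $P$ up to its last vertex in $A_i$ lies in $X_i$. In both cases the rest of $P$ is empty or lies in $R_{i+1}$, and induction applies to it.

(c) Both outer balls have at least $|X_i|$ vertices, so they share at least $2|X_i|-n$. Any shared vertex reaches any other through $c$ within distance $2K\delta$.

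To find $X_i$, run the two Dijkstra searches alternately, settling one vertex at a time, and stop as soon as one has completed its outer ball. This takes $O(D|X_i|\log n)$ time, and (a) bounds the total. ∎

## 3. The algorithm

Let $h=\lceil\sqrt n\,\rceil$. Let $d^h(u,v)$ be the minimum length of a walk from $u$ to $v$ with at most $h$ edges, or $\infty$ if there is none. Define
$$\rho(u,v)=d^h(u,v)+d^h(v,u)\in[0,\infty],$$
and let $\lambda(u)$ be the $\lceil0.98n\rceil$-th smallest of the $n$ values $\rho(u,v)$, $v\in V$.

In the procedure below, $n,h,K,\rho,\lambda$ refer to the graph of the current call. Every recursive call uses the original lengths $\ell$.

> **Potential$(G)$**
>
> 1. If no edge is negative, return the zero function. Otherwise let $W=-\min_e\ell(e)$.
> 2. Pick $r\in V$ uniformly at random. Compute $\rho(r,\cdot)$ by $h$ rounds of Bellman–Ford in each direction. Set
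> $$\varepsilon=\min\{\lambda(r)/h,\ W\},\qquad F=\{v:\rho(r,v)>\lambda(r)\}.$$
> 3. Call Potential$(G[F])$. Apply Lemma 1 with lengths $\ell+\varepsilon$, with $y=0$, and with the following list: $F$, then $4h+1$ repetitions of the list of all $n$ singletons, then $F$ again. Call the result $\varphi$. If $\varepsilon=0$, return $\varphi$.
> 4. Apply Lemma 2 with $w=(\ell+\varepsilon)_\varphi$ and $\delta=h\varepsilon/(5K)$ to get $X_1,\dots,X_t$.
> 5. Call Potential$(G[X_i])$ for each $i$. Apply Lemma 1 with lengths $\ell$, with $y=\varphi$, and with $5Kh$ repetitions of the list $X_1,\dots,X_t,X_t,\dots,X_1$. Return the result.

In step 3, the potential returned for $G[F]$ is also a potential for $\ell+\varepsilon$, because $\varepsilon\ge0$. Singletons use the zero potential, so scanning all of them is just a round of Bellman–Ford.

## 4. Analysis

For correctness, assume inductively that the recursive calls return potentials. We must check the covering hypothesis of Lemma 1 in steps 3 and 5.

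**Lemma 3.** *The function $\varphi$ computed in step 3 is a potential for $\ell+\varepsilon$. In particular, $w\ge0$.*

*Proof.* Here "optimal" refers to the lengths $\ell+\varepsilon$ and $y=0$. If $\varepsilon=W$, these lengths are nonnegative, so the one-vertex walks are optimal, and they are covered. So assume $h\varepsilon=\lambda(r)$.

Let $P$ be an optimal walk to $v$. If $P$ lies in $F$, it is covered. Otherwise let $a$ and $b$ be its first and last vertices outside $F$, and let $Q$ be the part of $P$ between them. If $|Q|\le4h$, then $P$ is again covered.

Suppose $|Q|>4h$. Since $a,b\notin F$, we have $\rho(r,a)+\rho(r,b)\le2h\varepsilon$. Going through $r$, we therefore get a walk $S$ from $a$ to $b$ and a walk $S'$ from $b$ to $a$ with
$$|S|\le2h,\qquad \ell(S)+\ell(S')\le2h\varepsilon.$$
The walks $Q$ and $S'$ form a closed walk, so $\ell(Q)+\ell(S')\ge0$. Hence $\ell(S)\le\ell(Q)+2h\varepsilon$, and
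$$\ell(S)+\varepsilon|S|\ \le\ \ell(Q)+4h\varepsilon\ \le\ \ell(Q)+\varepsilon|Q|.$$
Replacing $Q$ by $S$ thus gives an optimal walk to $v$ that is covered. ∎

**Lemma 4.** *Step 5 returns a potential for $\ell$.*

*Proof.* Fix $v$, and let $P$ be a simple $\varphi$-optimal path to $v$ for the lengths $\ell$. Say it starts at $u$. Then $\varphi(u)+\ell(P)=\varphi^*(v)\le\varphi(v)$, so
$$w(P)=\ell(P)+\varphi(u)-\varphi(v)+\varepsilon|P|\ \le\ \varepsilon|P|\ <\ \varepsilon h^2=5Kh\delta.$$
Cut the vertex sequence of $P$ greedily into maximal subpaths of $w$-length at most $\delta$. Each subpath except the last, together with the edge after it, has $w$-length more than $\delta$. So there are at most $5Kh$ subpaths. By Lemma 2(b), each is covered by one repetition of $X_1,\dots,X_t,X_t,\dots,X_1$. ∎

Next we show that the subproblems shrink. We always have $|F|\le0.02n$, by the definition of $\lambda$.

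**Lemma 5.** *The probability that step 4 produces a set with $|X_i|>0.99n$ is at most $0.02$.*

*Proof.* Suppose it does. By Lemma 2(c), there is a set $C$ of more than $0.98n$ vertices such that any $u,v\in C$ lie on a closed walk $Z$ with $w(Z)\le4K\delta<h\varepsilon$. The function $\varphi$ cancels around a closed walk, so
$$\ell(Z)+\varepsilon|Z|=w(Z)<h\varepsilon.$$
Both terms on the left are nonnegative. Therefore $|Z|<h$ and $\ell(Z)<h\varepsilon$, which gives $\rho(u,v)<h\varepsilon\le\lambda(r)$. As $|C|>0.98n$, it follows that $\lambda(u)<\lambda(r)$ for every $u\in C$.

So more than $0.98n$ vertices have a strictly smaller $\lambda$-value than $r$. The function $\lambda$ depends only on $G$, so this holds for at most $0.02n$ choices of $r$. ∎

**Proposition 6.** *Potential$(G)$ returns a potential in $O(Dn^{3/2}\log^2n)$ expected time.*

*Proof.* Give a call on $k$ vertices the *weight* $k^{3/2}$. By Lemmas 1 and 2, its time outside recursive calls is $O(D\log^2n)$ times its weight.

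The subproblems of a call are determined by its graph and its choice of $r$. By Lemma 2(a),
$$\sum_i|X_i|^{3/2}\le1.001\,k\cdot\max_i|X_i|^{1/2}.$$
Using Lemma 5 and $|F|\le0.02k$, the expected total weight of the subproblems is at most
$$\Big(0.02^{3/2}+1.001\big(0.02+0.98\sqrt{0.99}\,\big)\Big)k^{3/2}\ \le\ (0.00283+0.99610)\,k^{3/2}\ <\ 0.999\,k^{3/2}.$$
So the calls at depth $j$ have expected total weight at most $0.999^jn^{3/2}$, and all calls together have expected weight at most $1000\,n^{3/2}$. This proves the time bound and shows that the recursion is finite with probability 1. Lemmas 3 and 4 give correctness, by induction on the recursion tree. ∎

## 5. Proof of the theorem

It remains to remove the two standing assumptions. Keep only the shortest of any parallel edges, so that $m\le n^2$.

**Degrees.** Let $\Delta=1+\lfloor m/n\rfloor$. Replace each vertex of degree $d$ by a directed cycle of $1+\lfloor d/\Delta\rfloor$ copies joined by zero-length edges, and give each copy at most $\Delta$ of the original edge ends. The new graph has at most $3n$ vertices and degrees at most $\Delta+2$. It has no negative cycle if $G$ has none.

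A potential for the new graph is constant on each of these zero-length cycles, so it gives a potential for $G$. By Proposition 6, we can therefore find a potential for any subgraph of $G$ without a negative cycle in expected time at most
$$T=O\big((m+n)\sqrt n\log^2n\big).$$

**High probability.** Fix an integer constant $a$, as large as desired. To *test* a subgraph $H$, run this algorithm on $H$ independently $a\lceil\log_2n\rceil$ times. Abandon a run after $2T$ steps, or if it attempts an invalid operation. Accept $H$ if some run outputs a potential, which we check edge by edge.

A graph with a negative cycle has no potential, so it is always rejected. By Markov's inequality, a graph without one is rejected with probability at most $n^{-a}$.

**Negative cycles.** Test $G$. If it is accepted, finish with Dijkstra's algorithm from $s$.

Otherwise let $G_i$ consist of all vertices and the first $i$ edges. The graph $G_0$ has the zero potential, and $G_m$ was rejected. Binary search with $O(\log n)$ tests finds an $i$ such that we hold a potential for $G_{i-1}$ and $G_i$ was rejected.

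Let $(u,v)$ be the $i$-th edge. Use the potential to find a shortest path from $v$ to $u$ in $G_{i-1}$. If there is one and it forms a negative cycle with $(u,v)$, output that cycle. If not, then $G_i$ has no negative cycle and was wrongly rejected. This happens with probability $O(n^{-a}\log n)$, and in that case we run Bellman–Ford on $G$.

The output is always correct. With high probability, the running time is $O(T\log^2n)=O((m+n)\sqrt n\log^4n)$. ∎

**Remark (no division is needed).** The algorithm can be run using only additions, subtractions and comparisons of reals. Each call multiplies its lengths, and the potentials it receives, by the integer $5Kh$, using repeated doubling. With $\mu=\min\{\lambda(r),hW\}$, the scaled values of $\varepsilon$ and $\delta$ are $5K\mu$ and $h\mu$. The call ends with a potential for the scaled lengths. One more run of Dijkstra's algorithm then gives a forest of optimal paths for $y=0$, and summing $\ell$ along this forest gives a potential for $\ell$. The time bound is unchanged.
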